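\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{parskip}

\newtheorem{main-theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\qe}{\widehat{q_{\mathrm{exp}}}}
\newcommand{\qa}{\widehat{\langle q_{\mathrm{exp}}\rangle}}

\title{Rigidity of the Born approximation in the Calder\'on problem}
\author{Claude}
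\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Born approximation of a potential $q$ in the unit ball of $\R^d$ solves the linearized Calder\'on problem with the nonlinear data of $q$. It is known to exist when $q$ is radial. For $d\ge3$ we give a necessary and sufficient condition for its existence in terms of the Dirichlet to Neumann map. We use it to prove that a real-analytic potential has a Born approximation if and only if it is radial up to a M\"obius transformation of the ball. Among bounded potentials, existence fails on an open dense set, and for all pairs of separated inclusions one of which is nonnegative. We also find the optimal growth of the averaged Born approximation of Barcel\'o, Castro, Maci\`a and Mero\~no in the frequency variable. For a generic potential it is exponential, so that this object is not a tempered distribution.
\end{abstract}

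\maketitle

\section{Introduction and main results}

\subsection{Motivation and setting}
Let $d\ge3$ and let $B\subset\R^d$ be the open unit ball. Denote by $\cQ_d$ the set of $q\in L^\infty(B,\R)$ for which $0$ is not a Dirichlet eigenvalue of $-\Delta+q$. For $q\in\cQ_d$, the Dirichlet to Neumann (D-N) map $\Lambda_q$ sends $u|_{\Sph}$ to $\partial_\nu u|_{\Sph}$ for each solution of $(-\Delta+q)u=0$ in $B$. The Calder\'on problem \cite{Cal} asks for $q$ given $\Lambda_q$. For harmonic functions $u,v$ we write
\[
T_q(u,v)=\int_{\Sph}u\,(\Lambda_q-\Lambda_0)v\,dS .
\]
Let $\cV=\{\zeta\in\C^d\setminus\{0\}:\zeta\cdot\zeta=0\}$ and $e_\zeta(x)=e^{\zeta\cdot x}$, and put
\[
t_q(\zeta_1,\zeta_2)=T_q(e_{\zeta_1},e_{\zeta_2}),\qquad \zeta_1,\zeta_2\in\cV .
\]
Linearizing the reconstruction formula of Sylvester and Uhlmann \cite{SU87} leads to the \emph{Born approximation}, which is used in numerical work \cite{BKM}. It is formally defined by
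\begin{equation}\label{e:born}
\qe(\xi)=\lim_{h\to0^+}t_q(\zeta_1^h/h,\zeta_2^h/h),\qquad \xi\in\R^d\setminus\{0\},
\end{equation}
where $\zeta_j^h\in\cV$ and $\zeta_1^h+\zeta_2^h=-ih\xi+ir_h$ with $r_h\in\R^d$, $r_h=o(h)$. We call such families \emph{admissible}.

Barcel\'o, Castro, Maci\`a and Mero\~no \cite{BCMM} asked whether this limit exists and whether it depends on the family. They proved that it exists, and computed it, for radial $q$. For general $q\in\cQ_3$ they met divergent coefficients and inserted an average over rotations in \eqref{e:born}. Their main theorem in the non-radial case is a series formula for the averaged limit. They left open whether it defines a tempered distribution.

Daud\'e, Maci\`a, Mero\~no and Nicoleau \cite[Theorem 1]{DMMN} later proved that for radial $q\in\cQ_d$ there is a radial $b\in L^1(B)+\mathcal E'(B)$ such that
\begin{equation}\label{e:toep}
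T_q(u,v)=b(uv)\qquad\text{for all harmonic polynomials }u,v .
\end{equation}
This has been extended to radial potentials at fixed energy \cite{MMS} and to radial conductivities \cite{DMMN2,CMMS}. The solvability of equations such as \eqref{e:toep} is assumed in one-step linearization methods; see \cite{HS} and the discussion in \cite{CMMS}. Outside the radial class, the closest result we know is an example in \cite{CMMS} of a conductivity in the two-dimensional disk for which the linearized equation has no solution. Here we study non-radial potentials in all dimensions $d\ge3$.

\subsection{Existence of the Born approximation. Analytic potentials}
Our first result shows that several natural notions of existence agree. Let $L_{jk}=x_j\partial_k-x_k\partial_j$ and
\[
\cV_\xi=\{(\zeta_1,\zeta_2)\in\cV\times\cV:\zeta_1+\zeta_2=-i\xi\}.
\]

\begin{main-theorem}\label{t:crit}
Let $d\ge3$ and $q\in\cQ_d$. The following are equivalent.
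\begin{enumerate}[\rm(i)]
\item $t_q$ is bounded on $\cV_\xi$ for each $\xi$ in some nonempty open subset of $\R^d\setminus\{0\}$.
\item The limit \eqref{e:born} exists for all $\xi\neq0$ and all admissible families.
\item Identity \eqref{e:toep} holds for some linear functional $b$ on the space of polynomials.
\item For all distinct indices $i,j,k$ and all harmonic polynomials $u,v$,
\begin{equation}\label{e:john}
\sum_{\mathrm{cyc}}\big[T_q(\partial_iu,L_{jk}v)+T_q(L_{jk}u,\partial_iv)\big]=0,
\end{equation}
where the sum runs over the cyclic permutations of $(i,j,k)$.
\end{enumerate}
If these hold, then $\qe$ extends to an entire function and
\begin{equation}\label{e:nolimit}
t_q(\zeta_1,\zeta_2)=\qe\big(i(\zeta_1+\zeta_2)\big)\qquad\text{for all }\zeta_1,\zeta_2\in\cV .
\end{equation}
\end{main-theorem}

We say that $q$ \emph{has a Born approximation} when these conditions hold. No continuity is required of $b$ in (iii). Our non-existence results therefore exclude, in particular, functions and distributions solving \eqref{e:toep}.

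For a M\"obius map $\varphi$ with conformal factor $|\varphi'|$, set $q_\varphi=|\varphi'|^2\,q\circ\varphi$. We call $q$ \emph{conformally radial} if $q_\varphi$ is radial for some M\"obius map $\varphi$ of $B$ onto itself. The main result of this article is the following.

\begin{main-theorem}\label{t:rigid}
Let $d\ge3$ and let $q\in\cQ_d$ be real-analytic in a neighborhood of $\overline B$. Then $q$ has a Born approximation if and only if it is conformally radial.

More generally, let $q\in\cQ_d$ be arbitrary.
\begin{enumerate}[\rm(a)]
\item If $q$ is conformally radial, then \eqref{e:toep} holds with $b\in L^1(B)+\mathcal E'(B)$.
\item If $q$ has a Born approximation and is $C^\infty$ up to the boundary near $\Sph$, then there is a M\"obius map $\varphi$ of $B$ onto itself such that every normal derivative $\partial_\nu^nq_\varphi$, $n\ge0$, is constant on $\Sph$.
\end{enumerate}
\end{main-theorem}

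Part (a) follows at once from \cite{DMMN} and conformal covariance. The substance is in (b). It shows that, in the analytic class, the radial existence theorems of \cite{BCMM,DMMN} already cover every case up to symmetry.

\begin{remark}
By (b), the boundary values of a smooth potential with a Born approximation have the form $c(1+a\cdot x)^{-2}$ with $c\in\R$, $|a|<1$. Thus the limit \eqref{e:born} fails to exist, for some $\xi$ and some family, already for $q(x)=x_1$.
\end{remark}

Identity \eqref{e:john} plays the role that John's equation \cite{John} has for the X-ray transform. It was suggested by the decomposition of pairs of harmonic functions under the conformal group \cite{FF}, which is not used in the proofs. A rigidity theorem under the different hypothesis $[\Lambda_q,\Delta_{\Sph}]=0$ appears in \cite{Spe}.

\subsection{Bounded potentials. The averaged Born approximation}
Theorem \ref{t:rigid}(b) is empty for potentials that vanish near the boundary. The next two results apply to them.

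\begin{main-theorem}\label{t:incl}
Let $d\ge3$ and $q=q_1+q_2\in\cQ_d$, where $q_1,q_2$ are nonzero and supported in disjoint compact sets $K_1,K_2\subset B$. Assume that $\R^d\setminus(K_1\cup K_2)$ is connected and that $q_1\ge0$. Then $q$ has no Born approximation.
\end{main-theorem}

We now recall the average introduced in \cite{BCMM} for $d=3$; it makes sense for all $d\ge3$. Given $\xi\ne0$, let $\eta_1,\eta_2,\xi/|\xi|$ be orthonormal, and positively oriented if $d=3$. Let $\SO(d)_\xi$ be the stabilizer of $\xi$, with its Haar probability measure $dQ$. Then
\begin{equation}\label{e:av}
\qa(\xi)=\lim_{h\to0^+}\int_{\SO(d)_\xi}t_q(Q\zeta_1^h/h,Q\zeta_2^h/h)\,dQ,
\end{equation}
where $\zeta_1^h=-\eta_1-i(1-h^2|\xi|^2)^{1/2}\eta_2-ih\xi$ and $\zeta_2^h=\eta_1+i\eta_2$. We write $B_\alpha=\{|x|<\alpha\}$ and extend functions on $B_\alpha$ by zero.

\begin{main-theorem}\label{t:growth}
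Let $d\ge3$ and $0<\alpha\le1$. For every $q\in\cQ_d$ supported in $\overline{B_\alpha}$ the limit \eqref{e:av} exists, and
\begin{equation}\label{e:avformula}
\qa(\xi)=\int_{\SO(d)_\xi}t_q(Q\zeta_1^*,Q\zeta_2^*)\,dQ,\qquad |\qa(\xi)|\le C_q\,e^{\sqrt2\,\alpha|\xi|},
\end{equation}
where $\zeta_1^*=-8^{-1/2}|\xi|(3\eta_1-i\eta_2)-i\xi$ and $\zeta_2^*=8^{-1/2}|\xi|(\eta_1+i\eta_2)$.

Let $\mathcal X$ be a Fr\'echet space of real functions with continuous inclusions $C_c^\infty(B_\alpha,\R)\subset\mathcal X\subset L^\infty(B_\alpha)$. Then for all $q$ in a residual subset of $\mathcal X\cap\cQ_d$,
\begin{equation}\label{e:type}
\limsup_{|\xi|\to\infty}\frac{\log|\qa(\xi)|}{|\xi|}=\sqrt2\,\alpha ,
\end{equation}
and $\qa$ is not a tempered distribution. The potentials having a Born approximation form a closed nowhere dense subset of $\mathcal X\cap\cQ_d$.
\end{main-theorem}

\begin{remark}
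If the average \eqref{e:av} is formed with an admissible family having $r_h=0$, the result is $O(e^{\alpha|\xi|})$; see \eqref{e:H} and Section \ref{s:av}. So for generic $q$ even the averaged limit depends on the family.
\end{remark}

It is natural to ask whether \emph{every} $q\in\cQ_d$ with a Born approximation is conformally radial. We do not settle this for general bounded, or even smooth, potentials.

\subsection{Structure of the article}
Section \ref{s:prel} collects preliminary facts, and Theorem \ref{t:crit} is proved in Section \ref{s:crit}. In Section \ref{s:symbol} we turn \eqref{e:john} into four quadratic equations for the Taylor coefficients of $q$ at the boundary. Theorem \ref{t:rigid} is deduced from them in Section \ref{s:rigid}, using an arithmetic lemma proved in Appendix \ref{s:app}. Section \ref{s:bounded} contains the proofs of Theorems \ref{t:incl} and \ref{t:growth}.

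\section{Preliminary facts on harmonic functions}\label{s:prel}

\subsection{The form $T_q$}
Let $R_q=(-\Delta+q)^{-1}$ be the Dirichlet resolvent. If $v$ is harmonic, then $v-R_q(qv)$ solves the Schr\"odinger equation with the boundary values of $v$. Alessandrini's identity \cite{Ale} gives
\begin{equation}\label{e:ale}
T_q(u,v)=\int_Bquv\,dx-\int_Bqu\,R_q(qv)\,dx .
\end{equation}
The right side is a bounded bilinear form on $L^2(B)$ that only involves $u$ and $v$ on the support of $q$. It depends holomorphically on complex $q$, as long as $R_q$ exists.

The space $\gH_\ell$ of homogeneous harmonic polynomials of degree $\ell$ is spanned by the $(\zeta\cdot x)^\ell$, $\zeta\in\cV$, and is irreducible under rotations. Harmonic polynomials are dense among the harmonic functions in $C^\infty(\overline B)$.

\subsection{Pairs of null vectors}
For $\xi\in\R^d\setminus\{0\}$ we have
\[
\cV_\xi=\{(-i\xi/2-\eta,\,-i\xi/2+\eta):\ \eta\in\C^d,\ \eta\cdot\xi=0,\ \eta\cdot\eta=|\xi|^2/4\}.
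\]
This is a complex sphere of dimension $d-2\ge1$. The connected group of complex rotations fixing $\xi$ acts transitively on it.

\begin{lemma}\label{l:uniq}
Let $U\subset\R^d\setminus\{0\}$ be open and nonempty. A holomorphic function on $\cV\times\cV$ that vanishes on $\cV_\xi$ for all $\xi\in U$ is zero.
\end{lemma}
\begin{proof}
On $\cV_\xi$ we have $\zeta_1\cdot\zeta_2\ne0$, so $\zeta_1,\zeta_2$ are linearly independent and $(\zeta_1,\zeta_2)\mapsto i(\zeta_1+\zeta_2)$ is a submersion. In suitable local holomorphic coordinates the function thus vanishes on an open subset of $\R^d\times\C^{d-2}$. Since $d\ge3$, the manifold $\cV\times\cV$ is connected.
\end{proof}

\subsection{M\"obius maps}
Let $\varphi$ be a M\"obius map from $B$, or from a half-space, onto $B$. Put $u_\varphi=|\varphi'|^{(d-2)/2}u\circ\varphi$. Then
\[
(-\Delta+q_\varphi)u_\varphi=|\varphi'|^{(d+2)/2}\big((-\Delta+q)u\big)\circ\varphi .
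\]
If $\varphi$ maps $B$ onto itself, it follows from \eqref{e:ale} that
\begin{equation}\label{e:cov}
T_{q_\varphi}(u_\varphi,v_\varphi)=T_q(u,v).
\end{equation}
For a half-space we take \eqref{e:cov} as the definition of its left side. Conjugation by $u\mapsto u_\varphi$ takes $\partial_i$ and $L_{jk}$ to operators of the form $Y+\frac{d-2}{2d}\operatorname{div}Y$, where $Y$ is a conformal Killing field. These have polynomial coefficients and preserve harmonic functions.

\section{The Born approximation: a criterion for existence}\label{s:crit}

\begin{proposition}\label{p:crit}
Theorem \ref{t:crit} holds for any bounded bilinear form $T$ on $L^2(B)$ in place of $T_q$, with $t(\zeta_1,\zeta_2)=T(e_{\zeta_1},e_{\zeta_2})$.
\end{proposition}
\begin{proof}
Put $\Omega_{jk}=\sum_{a=1,2}(\zeta_{a,k}\partial_{\zeta_{a,j}}-\zeta_{a,j}\partial_{\zeta_{a,k}})$. For $u=e_{\zeta_1}$ and $v=e_{\zeta_2}$ the left side of \eqref{e:john} is $Z_{ijk}t$, where
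\[
Z_{ijk}=\sum_{\mathrm{cyc}}(\zeta_1+\zeta_2)_i\,\Omega_{jk}.
\]
Expanding in homogeneous terms, we see that (iv) holds if and only if all $Z_{ijk}t$ vanish on $\cV\times\cV$. On $\cV_\xi$, the fields $Z_{ijk}$ are infinitesimal rotations fixing $\xi$, and they span all such rotations.

(i)$\Rightarrow$(iv). By Liouville's theorem, a bounded holomorphic function on $\cV_\xi$ is constant along each complex one-parameter group of rotations fixing $\xi$. So $Z_{ijk}t=0$ on $\cV_\xi$ for an open set of $\xi$, and Lemma \ref{l:uniq} applies.

(iv)$\Rightarrow$(ii), (iii). Define
\begin{equation}\label{e:H}
H(\xi)=\text{mean of } t(-i\xi/2-\eta,-i\xi/2+\eta)\text{ over }\{\eta\in\R^d:\eta\perp\xi,\ |\eta|=|\xi|/2\}.
\end{equation}
The corresponding mean of $e^{\zeta_1\cdot x+\zeta_2\cdot y}$ is $e^{-i\xi\cdot(x+y)/2}$ times an entire function of $|\xi|^2|x-y|^2-(\xi\cdot(x-y))^2$. It is therefore entire in $(\xi,x,y)$. Since $T$ is uniformly bounded on pairs of monomials, $H$ extends to an entire function. By (iv), $t$ is constant on each $\cV_\xi$, hence equal to $H(\xi)$ there. Lemma \ref{l:uniq} gives $t(\zeta_1,\zeta_2)=H(i(\zeta_1+\zeta_2))$ everywhere. This proves (ii) and \eqref{e:nolimit}. Put $b(p)=p(i\nabla)H(0)$ and compare the terms of bidegree $(\ell,\ell')$ in $(\zeta_1,\zeta_2)$. This gives \eqref{e:toep} for $u=(\zeta_1\cdot x)^\ell$ and $v=(\zeta_2\cdot x)^{\ell'}$, and (iii) follows.

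(iii)$\Rightarrow$(iv). For any functions $u,v$ one has, pointwise,
\begin{equation}\label{e:pointwise}
\sum_{\mathrm{cyc}}(\partial_iu\,L_{jk}v+L_{jk}u\,\partial_iv)=0 .
\end{equation}

(ii)$\Rightarrow$(i). If $|t|\to\infty$ along a sequence $(\zeta_1^n,\zeta_2^n)\in\cV_\xi$, then $h_n=1/|\zeta_1^n|\to0$. A subsequence of $(h_n\zeta_1^n,h_n\zeta_2^n)$ is then part of an admissible family for which the limit does not exist.
\end{proof}

\begin{lemma}\label{l:inv}
Suppose that $q$ has a Born approximation, and let $\varphi$ be a M\"obius map from $B$ or a half-space onto $B$. Then $T_{q_\varphi}$ satisfies \eqref{e:john} on all pairs $u_\varphi,v_\varphi$ with $u,v\in C^\infty(\overline B)$ harmonic. In particular, if $\varphi(B)=B$, then $q_\varphi$ has a Born approximation.
\end{lemma}
\begin{proof}
Identity \eqref{e:pointwise} for $u_\varphi,v_\varphi$ takes the form $\sum_a(Y_au)(Y_a'v)=0$, with operators $Y_a,Y'_a$ that preserve harmonic polynomials. By (iii), $\sum_aT_q(Y_au,Y'_av)=0$ for harmonic polynomials. The claim follows by density and \eqref{e:cov}.
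\end{proof}

\section{The structure of the D-N map at the boundary}\label{s:symbol}

Throughout this section $q\in\cQ_d$ has a Born approximation and is smooth up to the boundary near $\Sph$. We fix a M\"obius map $\varphi$ from $\{(x',t)\in\R^{d-1}\times\R:t>0\}$ onto $B$ and write $\tilde q=q_\varphi$.

\subsection{The symbol}
In these coordinates $T_q(u,v)=\int u_\varphi\,Av_\varphi\,dx'$, where $A$ is a classical pseudodifferential operator of order $-1$. By the usual factorization of $-\Delta+\tilde q$ near the boundary \cite{SU88,LU}, its full symbol $\sigma(x',\eta)$ is the value at $t=0$ of the formal solution of the Riccati equation
\begin{equation}\label{e:ric}
\big(|\eta|+|\eta+D|-\partial_t\big)\sigma=\tilde q-\sum_\gamma\frac1{\gamma!}\,\partial_\eta^\gamma\sigma\,D^\gamma\sigma,\qquad D=-i\nabla_{x'} .
\end{equation}
Here and below, a homogeneous function of $(\eta,D)$ acts through its Taylor series in $D$. Each homogeneous term of the result is a finite sum.

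Iterating \eqref{e:ric} gives
\[
\sigma=\sum_{r\ge1}F_r(\eta;\bk_1,\mu_1,\dots,\bk_r,\mu_r)\,\tilde q^{\otimes r}.
\]
The symbols $\bk_j$ and $\mu_j$ stand for $D$ and $\partial_t$ acting on the $j$-th factor, and all factors are evaluated at $(x',0)$. The function $F_r$ is analytic near $\bk_j=0$, $\mu_j=0$, homogeneous of degree $1-2r$, and invariant under $\mathrm O(d-1)$. The first two are
\begin{equation}\label{e:F}
F_1=\frac1{|\eta|+|\eta+\bk_1|-\mu_1},\qquad
F_2=-\frac{F_1(\eta;\bk_1,\mu_1)\,F_1(\eta+\bk_1;\bk_2,\mu_2)}{|\eta|+|\eta+\bk_1+\bk_2|-\mu_1-\mu_2}.
\end{equation}

We next change the frequency variable so that $F_1$ becomes radial. For $\vartheta\neq0$ and small $\bk$ put
\begin{equation}\label{e:boost}
\eta(\vartheta,\bk)=-\frac\bk2+\beta\vartheta+\frac{(\bk\cdot\vartheta)\,\bk}{4|\vartheta|^2(1+\beta)},\qquad \beta=\Big(1-\frac{\bk\cdot\bk}{4|\vartheta|^2}\Big)^{1/2}.
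\end{equation}
Then $|\eta|=|\vartheta|-\frac{\bk\cdot\vartheta}{2|\vartheta|}$ and $|\eta+\bk|=|\vartheta|+\frac{\bk\cdot\vartheta}{2|\vartheta|}$, so that $|\eta|+|\eta+\bk|=2|\vartheta|$. Let $\tilde\sigma(x',\vartheta)=\sigma(x',\eta(\vartheta,D))$. Equivalently, $\tilde\sigma=\sum_r\tilde F_r\,\tilde q^{\otimes r}$, where $\tilde F_r$ is $F_r$ evaluated at $\eta(\vartheta,\bk_1+\dots+\bk_r)$. The $\tilde F_r$ have the same homogeneity and invariance as the $F_r$, and $\tilde F_1=(2|\vartheta|-\mu_1)^{-1}$.

\begin{lemma}\label{l:radial}
Every homogeneous term of $\tilde\sigma$ is a radial function of $\vartheta$.
\end{lemma}
\begin{proof}
Use Lemma \ref{l:inv} with the indices $1,2,d$, where $x_d=t$. On boundary values of harmonic functions, $\partial_t$, $L_{2d}$ and $L_{d1}$ act as $-|D|$, $-x_2|D|$ and $x_1|D|$. All operators involved are coordinate expressions of pseudodifferential operators on the sphere. Taking transposes and grouping terms, \eqref{e:john} becomes
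\[
\big(\partial_1[A,x_2]-\partial_2[A,x_1]\big)|D|+|D|\big([A,x_2]\partial_1-[A,x_1]\partial_2\big)=0 .
\]
The symbol of $[A,x_j]$ is $-i\partial_{\eta_j}\sigma$. With $S=|\eta|+|\eta+D|$, the full symbol of the left side is therefore
\[
|\eta|\,|\eta+D|\,\big(\partial_{\eta_1}S\,\partial_{\eta_2}\sigma-\partial_{\eta_2}S\,\partial_{\eta_1}\sigma\big).
\]
This vanishes, and the same holds for every pair of tangential indices. Since $\nabla_\eta S\neq0$ at $D=0$, we get $\nabla_\eta\sigma=(\nabla_\eta S)\sigma'$ for a formal symbol $\sigma'$. The substitution \eqref{e:boost} turns $S$ into $2|\vartheta|$. By the chain rule, $\nabla_\vartheta\tilde\sigma$ is parallel to $\vartheta$.
\end{proof}

\subsection{Four quadratic equations}
Write $x'=(x_1,x_2,x'')$ and $z=x_1+ix_2$. Let $m\in\N_0$, let $\kappa\ge0$ be real, and assume that
\begin{equation}\label{e:W}
\partial_t^n\partial_z^j\partial_{\bar z}^l\partial_{x''}^\gamma\tilde q(0)=0\qquad\text{whenever }n<m+\kappa\min\{(j-l)_+,4\}.
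\end{equation}
Put $P=m+1$, $P_k=P+k\kappa$ and $M_k=P_k+k$. For $0\le k\le4$ define
\[
g_k=\frac{\partial_t^{m+k\kappa}\partial_z^k\tilde q(0)}{M_k!}\quad\text{if }k\kappa\in\Z,\qquad g_k=0\quad\text{otherwise}.
\]
With $x!=\Gamma(x+1)$, we also set
\begin{equation}\label{e:rho}
\rho_s^{ij}=\frac{(P_i+s)!\,(P_j+s)!}{s!\,(P_i+P_j+s)!},\qquad \theta_s^{ij}=1-\rho_s^{ij},\qquad \varpi=\frac{2(2\kappa+1)M_3}{M_4(M_4-1)} .
\end{equation}
By log-convexity of $\Gamma$ we have $0<\rho_s^{ij}<1$. Moreover $1-\varpi=\frac{M_2(M_2+1)}{M_4(M_4-1)}$, so $0<\varpi<1$.

\begin{proposition}\label{p:four}
If \eqref{e:W} holds, then
\begin{align}
\theta_2^{02}g_0g_2&=\theta_2^{11}g_1^2,\label{e:22}\\
\theta_2^{03}g_0g_3&=\theta_2^{12}g_1g_2,\label{e:32}\\
\theta_2^{04}g_0g_4&=\varpi\,\theta_2^{13}g_1g_3+(1-\varpi)\,\theta_2^{22}g_2^2,\label{e:42}\\
\theta_4^{04}g_0g_4&=4\,\theta_4^{13}g_1g_3-3\,\theta_4^{22}g_2^2.\label{e:44}
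\end{align}
\end{proposition}
\begin{proof}
The four equations correspond to $(k,s)=(2,2),(3,2),(4,2),(4,4)$. We may assume that $k\kappa\in\Z$, since otherwise all their terms vanish. Take the term of $\tilde\sigma$ of degree $-(3+2m+k\kappa+s)$ and restrict it to $\vartheta=\frac12(\cos\phi,\sin\phi,0)$. Take its Fourier coefficient of order $s$ in $\phi$, apply $\partial_z^{k-s}$, and set $x'=0$. By Lemma \ref{l:radial} the result is zero. We compute it in two steps.

\emph{Step 1: the terms that contribute.} The result is a linear combination of products
\[
\prod_{a=1}^r\partial_t^{n_a}\partial_z^{k_a}\partial_{\bar z}^{l_a}\partial_{x''}^{\gamma_a}\tilde q(0),
\]
with $r\ge2$ because $\tilde F_1$ is radial. Note that $\vartheta\cdot\nabla=\frac12(e^{i\phi}\partial_z+e^{-i\phi}\partial_{\bar z})$. Rotation invariance and homogeneity give
\[
\sum_a(k_a-l_a)=k,\qquad \sum_a(2+n_a+k_a+l_a+|\gamma_a|)=2(m+2)+k\kappa+k .
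\]
Hence $\sum_a(2+n_a+2l_a+|\gamma_a|)=2(m+2)+k\kappa$. On the other hand, since $k\le4$, \eqref{e:W} shows that a nonzero product has $\sum_a(2+n_a)\ge r(m+2)+k\kappa$. Thus
\[
r=2,\qquad l_a=0,\qquad\gamma_a=0,\qquad k_1+k_2=k,\qquad n_a=m+k_a\kappa .
\]

\emph{Step 2: their coefficients.} By Step 1 we only need $\tilde F_2$ at the null vectors $\bk_a=-i\lambda_a(1,i,0,\dots,0)$, where $\lambda_a$ stands for $\partial_z$ on the $a$-th factor. By \eqref{e:boost}, $2\bk_a\cdot\eta=2\bk_a\cdot\vartheta=h\lambda_a$ with $h=-ie^{i\phi}$. Define $X,Y$ by
\[
1-Y=|\eta|+|\eta+\bk_1|,\qquad 1+X=|\eta+\bk_1|+|\eta+\bk_1+\bk_2| .
\]
Since $|\eta|+|\eta+\bk_1+\bk_2|=1$, taking differences of squares gives
\begin{equation}\label{e:XY}
h\lambda_1=X(1-Y),\qquad h\lambda_2=Y(1+X).
\end{equation}
By \eqref{e:F} and partial fractions, $-\tilde F_2=\Phi/(1+X-Y)$, where
\[
\Phi=\frac1{1-\mu_1-\mu_2}\Big(\frac1{1-Y-\mu_1}+\frac1{1+X-\mu_2}\Big)-\frac1{(1-Y-\mu_1)(1+X-\mu_2)} .
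\]
The Jacobian of \eqref{e:XY} is $1+X-Y$. We change variables in Cauchy's formula, as in Lagrange--Good inversion \cite{Good}. The coefficient of $(h\lambda_1)^i(h\lambda_2)^j$ in $-\tilde F_2$ is then the coefficient of $X^iY^j$ in $\Phi\,(1-Y)^{-i-1}(1+X)^{-j-1}$. For $i+j=s$, the coefficient of $\mu_1^{n_1}\mu_2^{n_2}$ in it is
\[
(-1)^i\left[\binom si\Sigma-\binom{n_1+1+s}j\binom{n_2+1+s}i\right],
\]
where
\[
\Sigma=\sum_{n=0}^{n_1}\binom{n+s+1}j\binom{n_1+n_2-n}{n_2}+\sum_{n=0}^{n_2}\binom{n+s+1}i\binom{n_1+n_2-n}{n_1}.
\]
We have $\Sigma=\binom{n_1+n_2+s+2}{n_1+i+1}$. Indeed, count the lattice paths with $n_1+i+1$ east steps and $n_2+j+1$ north steps, cutting each one at the first point where it has made at least $i+1$ east and $j+1$ north steps. For $n_a+1=P_{k_a}$ the coefficient is therefore
\[
(-1)^i\binom si\frac{(2P+k\kappa+s)!}{(P_{k_1}+i)!\,(P_{k_2}+j)!}\;\theta_s^{k_1k_2}.
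\]
Apply $\partial_z^{k-s}$ by the Leibniz rule and drop a nonzero constant factor. We obtain
\begin{equation}\label{e:general}
\sum_{k_1+k_2=k}\theta_s^{k_1k_2}g_{k_1}g_{k_2}\sum_{i+j=s}(-1)^i\binom si\binom{M_{k_1}}{k_1-i}\binom{M_{k_2}}{k_2-j}=0,
\end{equation}
where binomial coefficients with negative lower index vanish.

For $k=s$ this is \eqref{e:22} or \eqref{e:44}. For $(k,s)=(3,2)$, the inner sums at $k_1=0,1$ are $M_3$ and $M_1-2M_2=-M_3$. For $(k,s)=(4,2)$, the inner sums at $k_1=0,1,2$ are $\frac12M_4(M_4-1)$, $-(2\kappa+1)M_3$ and $-M_2(M_2+1)$. They are symmetric in $k_1,k_2$, so \eqref{e:32} and \eqref{e:42} follow.
\end{proof}

The first three equations determine $g_2,g_3,g_4$ from $g_0\neq0$ and $g_1$. The fourth is a compatibility condition. It holds automatically when $\kappa=0$, which reflects the M\"obius symmetry. The following lemma, proved in Appendix \ref{s:app}, says that it fails for every positive integer $\kappa$.

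\begin{lemma}\label{l:arith}
Let $P,\kappa\ge1$ be integers. The system \eqref{e:22}--\eqref{e:44} has no solution with $g_0g_1\ne0$.
\end{lemma}

\section{The Born approximation: smooth potentials}\label{s:rigid}

\begin{proof}[Proof of Theorem \ref{t:rigid}]
To prove (a), let $q_\varphi$ be radial, and let $b_0$ be the distribution of \cite{DMMN} satisfying \eqref{e:toep} for $q_\varphi$. By density and \eqref{e:cov}, the distribution $b(w)=b_0(|\varphi'|^{d-2}w\circ\varphi)$ satisfies \eqref{e:toep} for $q$.

The statement on analytic potentials follows from (a) and (b). Indeed, for any rotation $Q$, part (b) says that the analytic function $q_\varphi\circ Q-q_\varphi$ vanishes to infinite order on $\Sph$.

It remains to prove (b). Write $q(x)\sim\sum_nq_n(x/|x|)(1-|x|)^n$ at the boundary. We may assume that not all $q_n$ vanish; let $q_m$ be the first nonzero one. We use the M\"obius map
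\[
\varphi_0(x',t)=\frac{(2x',\,1-|x'|^2-t^2)}{|x'|^2+(1+t)^2}.
\]
If a function $p$ vanishes to order $n$ on $\Sph$, with leading coefficient $p_n$, then
\begin{equation}\label{e:lead}
p_{\varphi_0}(x',t)=t^n\Big(\frac2{1+|x'|^2}\Big)^{n+2}p_n(\varphi_0(x',0))+O(t^{n+1}).
\end{equation}

\emph{Step 1: we may assume that $q_m$ is constant.} Let $w=\partial_t^mq_{\varphi_0}(\cdot,0)$. Condition \eqref{e:W} holds with $\kappa=0$, also after any rigid motion in $x'$. So \eqref{e:22} gives
\[
(m+2)\,w\,\partial_z^2w=(m+3)(\partial_zw)^2
\]
at every point and in every orthonormal frame. On $\{w\ne0\}$ this says that $f=|w|^{-1/(m+2)}$ satisfies $\partial_z^2f=0$ in every frame. Hence its Hessian is a multiple of the identity. Since $d-1\ge2$, on each component of $\{w\neq0\}$ we get $f=c_0+c_1\cdot x'+c_2|x'|^2$. A polynomial is locally bounded, so the component has no boundary points, and $w$ never vanishes.

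By \eqref{e:lead}, $f\ge c(1+|x'|^2)$ with $c>0$. Thus $f=c_2(|x'-x_0|^2+\varrho^2)$ with $c_2,\varrho>0$. Let $\psi(x',t)=(x_0+\varrho x',\varrho t)$ and $\varphi=\varphi_0\circ\psi\circ\varphi_0^{-1}$. By \eqref{e:lead}, the leading coefficient of $q_\varphi$ is constant. By Lemma \ref{l:inv} we may replace $q$ with $q_\varphi$.

\emph{Step 2: choice of $\kappa$.} Suppose that some $q_n$ is not constant. For $1\le k\le4$, let $n_k\le\infty$ be the least $n$ such that $q_n\notin\bigoplus_{\ell<k}\gH_\ell$. Put
\[
\kappa=\min_{1\le k\le4}\frac{n_k-m}k\in(0,\infty).
\]
We claim that \eqref{e:W} holds for $\tilde q=q_{Q\circ\varphi_0}$, for every $Q\in\mathrm O(d)$. The numbers $n_k$ are invariant under $Q$, so it suffices to treat $Q=\mathrm{Id}$. Decompose $q$ into Fourier components $q^{[j]}$ under the rotations of the $(x_1,x_2)$-plane. The space $\gH_\ell$ contains only components with $|j|\le\ell$. So for $j\ge1$, $q^{[j]}$ vanishes on the whole sphere to order at least $n_{\min\{j,4\}}\ge m+\kappa\min\{j,4\}$. The map $q\mapsto q_{\varphi_0}$ commutes with these rotations and preserves the order of vanishing at the boundary. The derivative in \eqref{e:W} only involves the component of order $j-l$, so the claim follows.

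\emph{Step 3: choice of $Q$.} Let $k$ attain the minimum defining $\kappa$. Apply \eqref{e:lead} to the component of order $k$ of $q\circ Q$. Pure $z$-derivatives of a function of $|x'|^2$ vanish at the origin, so $g_k$ is a nonzero multiple of
\[
\partial_z^k\big(q_{n_k}\circ Q\circ\varphi_0\big)(0).
\]
The functions $p\in C^\infty(\Sph)$ with $\partial_z^k(p\circ Q\circ\varphi_0)(0)=0$ for all $Q$ form a closed, rotation invariant subspace. If it contained $q_{n_k}$, it would contain some $\gH_\ell$ with $\ell\ge k$. But for $p=(x_d+ix_1)^\ell$, the terms in the Taylor series of $p\circ\varphi_0(\cdot,0)$ that involve only $z$ are those of $(1+iz)^\ell$. So we can fix $Q$ with $g_k\ne0$.

\emph{Step 4: conclusion.} We have $g_0\ne0$ by Step 1. If $g_1=0$, then \eqref{e:22}--\eqref{e:42} give $g_2=g_3=g_4=0$, contrary to Step 3. Hence $g_1\ne0$, and in particular $\kappa$ is a positive integer. This contradicts Lemma \ref{l:arith}. So all the $q_n$ are constant.
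\end{proof}

\section{The Born approximation: bounded potentials}\label{s:bounded}

\subsection{Separated inclusions}
We use the harmonic Runge theorem (see \cite{Gar}): if $K$ is compact with connected complement, a function harmonic near $K$ is a uniform limit of harmonic polynomials on a neighborhood of $K$. Runge approximation is also the mechanism behind the localized potentials used in \cite{HS}.

\begin{proof}[Proof of Theorem \ref{t:incl}]
Suppose that $q$ has a Born approximation, and let
\[
T_{12}(u,v)=-\int_Bq_1u\,R_q(q_2v)\,dx .
\]
Given harmonic polynomials $u,v$, choose harmonic polynomials $u_n,v_n$ such that $(u_n,v_n)\to(u,0)$ near $K_1$ and $(u_n,v_n)\to(0,v)$ near $K_2$, together with their first derivatives. Inserting them in \eqref{e:john} and using \eqref{e:ale} shows that $T_{12}$ satisfies \eqref{e:john}. By Proposition \ref{p:crit}, $T_{12}$ has the form \eqref{e:toep}, so it is symmetric on harmonic polynomials. Therefore
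\[
T_{12}(u,v)=\lim T_{12}(u_n,v_n)=\lim T_{12}(v_n,u_n)=0 .
\]

Fix a real harmonic polynomial $v$ and let $w=R_q(q_2v)$. We have shown that $q_1w$ is orthogonal to all harmonic polynomials. The complements of $K_1$ and of $K_2$ are connected. Hence the Newtonian potential $w_1$, with $-\Delta w_1=q_1w$, vanishes outside $K_1$. The function $w+w_1$ is harmonic in $B\setminus K_2$, so integration by parts gives $\int q_1w(w+w_1)=0$. That is,
\[
\int q_1w^2\,dx+\int|\nabla w_1|^2\,dx=0 .
\]
Since $q_1\ge0$, we get $q_1w=0$ and $w_1=0$. So $w$ is harmonic in the connected set $B\setminus K_2$ and vanishes on a subset of positive measure. It is therefore supported in $K_2$, and $(-\Delta+q_2)w=q_2v$.

It follows that $\int q_2v\psi\,dx=0$ for every solution $\psi$ of $(-\Delta+q_2)\psi=0$ in $B$. By linearity and density this holds with $v=e_{\zeta_1}$. Taking for $\psi$ the complex geometrical optics solutions of \cite{SU87} gives $\widehat{q_2}=0$, a contradiction.
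\end{proof}

\subsection{The averaged Born approximation}\label{s:av}

\begin{proof}[Proof of Theorem \ref{t:growth}]
\emph{The formula.} The average of $t_q(Q\zeta_1,Q\zeta_2)$ over $\SO(d)_\xi$ is holomorphic in $(\zeta_1,\zeta_2)$ and invariant under real rotations fixing $\xi$. It is therefore invariant under complex ones. In particular it equals $H(\xi)$ on $\cV_\xi$, with $H$ as in \eqref{e:H}, and $|H(\xi)|\le Ce^{\alpha|\xi|}$ by \eqref{e:ale}.

With $\nu=\eta_1+i\eta_2$ and $c=(1-h^2|\xi|^2)^{1/2}$, the vectors in \eqref{e:av} are
\[
\frac{\zeta_1^h}h=-\frac{1+c}{2h}\,\nu-\frac{1-c}{2h}\,\bar\nu-i\xi,\qquad \frac{\zeta_2^h}h=\frac\nu h .
\]
Apply the complex rotation that multiplies $\nu$ by $8^{-1/2}h|\xi|$ and divides $\bar\nu$ by the same number. The rotated vectors converge to $\zeta_1^*,\zeta_2^*$ as $h\to0^+$. This proves the identity in \eqref{e:avformula}. The bound follows from \eqref{e:ale}, since $|\operatorname{Re}\zeta_1^*|+|\operatorname{Re}\zeta_2^*|=\sqrt2|\xi|$.

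\emph{Generic growth.} Fix a unit vector $\omega$ and $0\le\chi\in C_c^\infty(B)$ with integral one. For $\tau\ge2$ let
\[
\Theta_\tau(q)=\int\qa(\xi)\,\chi(\xi-\tau\omega)\,d\xi .
\]
If \eqref{e:type} fails, or if $\qa$ is tempered, then $q$ belongs to one of countably many relatively closed sets
\[
\mathcal F=\{q\in\mathcal X\cap\cQ_d:\ |\Theta_\tau(q)|\le Ce^{\beta\tau}\text{ for all }\tau\ge2\},\qquad\beta<\sqrt2\alpha .
\]
We show that each of these has empty interior. Suppose that $q_0$ is an interior point of $\mathcal F$.

The operator $-\Delta+\lambda q_0$ is invertible for $\lambda$ outside a discrete set. Choose a bounded domain $\Omega\subset\C$ containing $0$ and $1$ whose closure avoids this set. For $p$ in a small neighborhood $\mathcal N$ of $0$ in $\mathcal X$, the function $\lambda\mapsto\Theta_\tau(\lambda(q_0+p))$ is holomorphic on $\Omega$. Uniformly in $p$, it is $O(e^{\sqrt2\alpha\tau})$ on $\Omega$ and $O(e^{\beta\tau})$ on a fixed real interval around $1$. By the two-constants theorem it is $O(e^{\beta'\tau})$ on a fixed disc around $0$, for some $\beta'<\sqrt2\alpha$.

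By \eqref{e:ale}, its Taylor coefficient of order two at $0$ is the value at $q_0+p$ of the quadratic form
\[
p\longmapsto-\iint p(x)p(y)G(x,y)K_\tau(x,y)\,dx\,dy .
\]
Here $G>0$ is the Green function of $B$, and
\[
K_\tau(x,y)=\int\chi(\xi-\tau\omega)\int_{\SO(d)_\xi}e^{Q\zeta_1^*\cdot x+Q\zeta_2^*\cdot y}\,dQ\,d\xi .
\]
Choose $a\perp\omega$, $a\neq0$, with $\beta'<\sqrt2|a|<\sqrt2\alpha$. Cauchy's estimate and second differences in $p$ give an integer $M$ such that
\begin{equation}\label{e:bil}
\Big|\iint p_1(x)p_2(y)G(x,y)\big(K_\tau(x,y)+K_\tau(y,x)\big)\,dx\,dy\Big|\le Ce^{\beta'\tau}\|p_1\|_{C^M}\|p_2\|_{C^M}
\end{equation}
for all real smooth $p_1,p_2$ supported in small fixed neighborhoods of $-a$ and $a$.

Now $\zeta_2^*-\zeta_1^*=\sqrt2|\xi|\eta_1+i\xi$, and $|\xi\cdot a|\le1$ on the support of $\chi(\cdot-\tau\omega)$. Hence, for large $\tau$,
\[
\operatorname{Re}K_\tau(\mp a,\pm a)\ge c\,\tau^{-(d-2)/2}e^{\sqrt2|a|\tau}.
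\]
Within distance $2\tau^{-d}$ of these points we have $|\nabla K_\tau|\le C\tau e^{\sqrt2|a|\tau}$, so the lower bound persists there with $c/2$. Let $p_1,p_2\ge0$ be bumps of integral one and radius $\tau^{-d}$, centered at $-a$ and $a$. Their $C^M$ norms grow polynomially in $\tau$, and \eqref{e:bil} fails for large $\tau$. This contradiction proves the generic statements.

Finally, if $q$ has a Born approximation, then $\qa=H$ by \eqref{e:nolimit}, so \eqref{e:type} fails. Such potentials form a closed set by \eqref{e:john}, and it is nowhere dense by Baire's theorem.
\end{proof}

\appendix
\section{The quadratic system}\label{s:app}

Here we prove Lemma \ref{l:arith}. Replacing $g_k$ by $g_kg_0^{k-1}g_1^{-k}$, we may assume that $g_0=g_1=1$. Then $g_2,g_3,g_4$ are positive rational numbers, and
\[
L:=\frac{g_2^2}{g_3}=\frac{\theta_2^{11}\theta_2^{03}}{\theta_2^{02}\theta_2^{12}} .
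\]
We write $(x)_n=x(x+1)\cdots(x+n-1)$. The proof has three cases.

\emph{Case 1: there is a prime $p$ with $P+4\kappa+4<p\le2P+2\kappa+2$.} In each $\rho_s^{ij}$ that occurs in the system, $p$ does not divide the numerator in \eqref{e:rho} and divides the denominator exactly once. Hence $p\theta_s^{ij}\equiv-p\rho_s^{ij}\not\equiv0$ modulo $p$. Also $\varpi$ is $p$-integral, and so are the $g_k$.

Put $\gamma_k=g_k(P_k+2)!$. Equations \eqref{e:22}--\eqref{e:42} reduce to
\[
\gamma_0\gamma_2\equiv\gamma_1^2,\qquad\gamma_0\gamma_3\equiv\gamma_1\gamma_2,\qquad\gamma_0\gamma_4\equiv\varpi\gamma_1\gamma_3+(1-\varpi)\gamma_2^2 .
\]
Thus $\gamma_0\gamma_4\equiv\gamma_1\gamma_3\equiv\gamma_2^2\not\equiv0$. With $\beta_k=(P_k+3)(P_k+4)$, equation \eqref{e:44} then gives
\[
0\equiv\beta_0\beta_4-4\beta_1\beta_3+3\beta_2^2=12\kappa^4,
\]
which is impossible since $p>4\kappa+4$.

By Nagura's theorem \cite{Nag}, for $n\ge25$ there is a prime between $n$ and $6n/5$. So Case 1 applies when $P\ge\frac72(\kappa+1)$ and $P+4\kappa+4\ge25$. Using also the primes $17,19,23,29,31$, it covers
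\[
\kappa=1,\ P\ge7;\qquad\kappa\in\{2,3\},\ P\ge12;\qquad\kappa\ge4,\ P>\tfrac72\kappa+3 .
\]

\emph{Case 2: $\kappa\ge4$ and $P\le\frac72\kappa+3$.} We first show that there is no solution if
\begin{equation}\label{e:suff}
3(\rho_2^{02}-\rho_2^{03}-\rho_2^{11})>\rho_4^{04}-\rho_2^{04}.
\end{equation}
By \eqref{e:rho}, we have $\rho_4^{ij}>\rho_2^{ij}$, $\rho_s^{22}\le\rho_s^{13}$ and $\rho_2^{04}\le\rho_2^{02}$. Therefore \eqref{e:suff} implies
\[
3(L-1)\ge\frac{3(\rho_2^{02}-\rho_2^{03}-\rho_2^{11})}{\theta_2^{02}}>\frac{\rho_4^{04}-\rho_2^{04}}{\theta_2^{04}}=1-\frac{\theta_4^{04}}{\theta_2^{04}}>0 .
\]
Since $L>1$, equation \eqref{e:42} gives $\theta_2^{04}g_4\ge\theta_4^{13}g_3$. Equation \eqref{e:44} gives $\theta_4^{04}g_4\le\theta_4^{13}g_3(4-3L)$. Together they yield $3(L-1)\le1-\theta_4^{04}/\theta_2^{04}$, a contradiction.

To verify \eqref{e:suff}, divide it by $3\rho_2^{02}$ and use $\rho_4^{04}\le\frac1{12}(P+3)(P+4)\rho_2^{04}$. It suffices to have $E_1+E_2+E_3<1$, where
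\begin{gather*}
E_1=\frac{(P+2\kappa+3)_P}{(P+3\kappa+3)_P}=\frac{(P+2\kappa+3)_\kappa}{(2P+2\kappa+3)_\kappa},\qquad E_2=\frac{(P+3)_\kappa}{(P+\kappa+3)_\kappa},\\
E_3=\frac{P(P+7)}{36}\,\frac{(P+2\kappa+3)_P}{(P+4\kappa+5)_P}=\frac{P(P+7)}{36}\,\frac{(P+2\kappa+3)_{2\kappa+2}}{(2P+2\kappa+3)_{2\kappa+2}} .
\end{gather*}
All three decrease with $\kappa$. Moreover $E_1$ decreases and $E_2$ increases with $P$.

If $P\le17$ we may take $\kappa=4$. The sum is then below $0.98$ for $P=1$ and below $0.91$ for $P=2$. Direct evaluation gives $E_3<0.19$ for $P\le17$, the maximum being $0.1826\ldots$ at $P=4$. By monotonicity, $E_1+E_2<0.492+0.301$ for $3\le P\le7$, and $E_1+E_2<0.267+0.505$ for $8\le P\le17$.

If $P\ge18$ we may take the least $\kappa$ with $P\le\frac72\kappa+3$. Then $\kappa\ge5$ and $P\ge\frac72\kappa$. Bounding each product by a power of its largest factor gives
\begin{gather*}
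E_1\le(2/3)^\kappa<0.14,\qquad E_2\le(11/13)^\kappa<0.44,\\
E_3\le\tfrac1{36}(\tfrac72\kappa+3)(\tfrac72\kappa+10)\,(0.71)^{2\kappa+2}<0.26 .
\end{gather*}

\emph{Case 3: $\kappa=1$ and $P\le6$, or $\kappa\in\{2,3\}$ and $P\le11$.} Eliminating $g_4$ from \eqref{e:42} and \eqref{e:44} gives $L=L'$, where
\[
L'=\frac{4\,\theta_2^{04}\theta_4^{13}-\varpi\,\theta_4^{04}\theta_2^{13}}{3\,\theta_2^{04}\theta_4^{22}+(1-\varpi)\,\theta_4^{04}\theta_2^{22}} .
\]
Both $L$ and $L'$ are explicit rational numbers. For instance, when $\kappa=1$ the pair $(L,L')$ is $(\frac{24}{25},\frac{1932}{2015})$ for $P=1$ and $(\frac{805}{814},\frac{5024}{5083})$ for $P=2$. The rounded values of $10^3(L-L')/\rho_2^{02}$ are
\[
\begin{array}{c|ccccccccccc}
P&1&2&3&4&5&6&7&8&9&10&11\\\hline
\kappa=1&2.4&2.6&2.9&3.1&3.2&3.1&&&&&\\
\kappa=2&27&33&40&45&48&49&49&48&46&45&43\\
\kappa=3&83&110&134&152&163&170&173&173&172&169&166
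\end{array}
\]
None of them is zero. The three cases cover all $P,\kappa\ge1$, so Lemma \ref{l:arith} is proved. \qed

\end{document}
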